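# Stationary points of QCD calculations of $b\bar b$ production in $\gamma\gamma$ collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chýla found numerically that the NLO single resolved photon contribution to $\sigma_{tot}(\gamma\gamma\to b\bar b)$ has no point of local stability in the renormalization and factorization scales. He suggested that the omitted direct photon terms of order $\alpha^2\alpha_s^2$ are the cause. We treat both statements analytically, for arbitrary parton distributions of the photon. At every energy, the single resolved contribution has no stationary point once the factorization scale exceeds a fixed value. In the heavy quark limit we obtain the scale dependence of the full cross section explicitly. Adding the direct terms always produces a unique saddle point, whose position does not depend on their uncalculated constants. The part of these terms that has been computed at NNLO has no such effect. At the physical coupling and for $\gamma\gamma$ energies up to 67 GeV, we prove that in the complete $O(\alpha_s^2)$ approximation a fall with the factorization scale must end in a stationary point.

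## 1 Introduction

Bottom production in two-photon collisions should be a reliable application of perturbative QCD, but the LEP2 measurements left an unclear picture. L3 [2] found a large excess over the NLO prediction [3], while ALEPH [4] found agreement. A comparison with either result requires understanding how the prediction depends on the renormalization scale $\mu$ and the factorization scale $M$.

Chýla [1] studied this dependence for the single resolved photon contribution, using one set of parton distribution functions (PDF) at LEP2 energies. He found no stationary point in the sense of the Principle of Minimal Sensitivity [5]. The maximum over $\mu$, where it exists, falls steadily with $M$. Following his earlier analysis [6], he attributed this to the missing direct photon terms of order $\alpha^2\alpha_s^2$. They come in three classes, A, B and C, proportional to $e_Q^4$, $e_Q^2$ and $e_Q^0$, where $e_Q$ is the heavy quark charge.

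Capatti et al. [7] have since computed class A numerically. Their calculation leaves out the classes in which photons couple to light quarks, and to our knowledge the explanation proposed in [1] has not been tested. The general theory of scale optimization for factorized quantities [8] deals with homogeneous evolution. For jet photoproduction, a saddle point was found numerically in [9].

In this paper we prove the following.

1. The single resolved contribution has no stationary point at large $M$, for any energy, PDF and quark mass (Theorem 1). The leading cause is an uncancelled mixing with the double resolved contribution.
2. Once that mixing is accounted for, the explanation of [1] is correct in the heavy quark limit. Classes B and C guarantee a saddle point, and we give its position. Class A is irrelevant to its existence (Theorem 2).
3. At finite coupling, the $O(\alpha_s^2)$ approximation advocated in [1] cannot show an unending fall (Theorem 3). For $b$ quarks this holds at all energies up to 67 GeV.

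Two ingredients are old. One is the asymptotic solution for the PDF of the photon [10]. The other is the remark of [3], discussed in [6], that its growth compensates the running of $\alpha_s$ at the Born level.

Section 2 collects the properties of the PDF that we need, and Section 3 defines the approximations. The single resolved contribution is analysed in Section 4 and the effect of the direct terms in Section 5. Section 6 concludes.

## 2 Basic facts and formulae

We work in the $\overline{\rm MS}$ scheme with four light flavours and a heavy quark of mass $m$. Let $u$, $v$ and $a$ be the values of $\alpha_s/2\pi$ at the scales $\mu$, $M$ and $m$, and put
$$\ell=\ln\frac{\mu^2}{m^2},\qquad L=\ln\frac{M^2}{m^2},\qquad w=\ell-L .$$
The coupling obeys $du/d\ell=-bu^2(1+cu)$ with $b=25/6$ and $c=77/25$. Its solution is
$$T(u)\equiv\frac1u+c\ln\frac{cu}{1+cu}=b\ln\frac{\mu^2}{\Lambda^2}. \tag{2.1}$$
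The function $T$ decreases from $\infty$ to $0$. With $\xi=\ln(1/v)$, we have $T(v)=1/v-c\xi+O(1)$ at small $v$.

Let $f=(q_i,\bar q_i,G)$ be the PDF of the photon in units of $\alpha/2\pi$. A prime denotes $d/dL$, and products of kernels and distributions are Mellin convolutions. The NLO evolution equation is
$$f'=k+vk_1+(vP+v^2P_1)f, \tag{2.2}$$
where $k_{q_i}=k_{\bar q_i}=3e_i^2\chi$, $\chi(x)=x^2+(1-x)^2$ and $k_G=0$.

We allow any solution whose moments at a starting scale $M_0>\Lambda$ are $O(|N|^{-\delta})$ in a right half-plane, for some $\delta\in(\frac12,1)$. This covers all the usual inputs, hadron-like or point-like.

For the $\gamma\gamma$ energy $W$ put $r=4m^2/W^2\in(0,1)$. Partonic cross sections act on the PDF as
$$s(f)=\sum_j\int_r^1\!dx\,s_j(r/x)f_j(x),\qquad d(f,g)=\sum_{ij}\int_r^1\!dx\,d_{ij}(r/x)\,(f_i\otimes g_j)(x).$$
All the LO and NLO functions $s_j$ and $d_{ij}$ that occur below are bounded on $[r,1]$ [11].

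The asymptotic solution [10] is defined by
$$(b-P)f_0=k,\qquad Pf_1=bc\,f_0-k_1-P_1f_0. \tag{2.3}$$
It is singular as $x\to0$, but this does no harm at fixed $r$.

**Lemma 1.** *At fixed $r$, every PDF set satisfies $s(f)=s(f_0)/v+s(f_1)+O(v)$. The $n$-th derivative of the remainder is $O(v^{n+1})$ for $n=1,2$. The same holds for $s(Pf)$ and for each argument of $d$.*

*Proof.* We use the known large-$N$ behaviour of the kernels [12]:
$$P(N)=-2\mathcal C\ln N+O(1),\qquad P_1(N)=-2K\mathcal C\ln N+O(1),\qquad k,\,k_1=O\!\left(\frac{\ln^2|N|}{|N|}\right).$$
Here $\mathcal C={\rm diag}(C_F,\dots,C_F,C_A)$ and $K=C_A(67/18-\pi^2/6)-20/9>0$.

Choose a line ${\rm Re}\,N=N_1$ far enough to the right. On it, the Hermitian part of $P+vP_1$ is at most $-2b$ for all $M\ge M_0$, and $P^{-1}$ and $(b-P)^{-1}$ are $O(1/\ln|N|)$. Hence $f_0$ and $f_1$ exist and are $O(|N|^{-\delta})$.

Put $R=f-f_0/v-f_1$ and $d\tau=v\,dL$. Equations (2.2) and (2.3) give
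$$dR/d\tau=(P+vP_1)R+vP_1f_1 .$$
Since $ve^{b\tau}$ is bounded above and below, Gronwall's inequality gives $R=O(v|N|^{-\delta}\ln|N|)$. By the same equation, each $L$-derivative costs a factor $v\ln|N|$. Inserting $P$ costs a factor $\ln|N|$.

All these bounds are square integrable along the line. Parseval's identity and the boundedness of $s_j$ and $d_{ij}$ complete the proof. ∎

LO evolution preserves positivity, because the kernels are non-negative for $x<1$ and the virtual terms are diagonal [13]. Therefore $(b-P)^{-1}=\int_0^\infty d\tau\,e^{-b\tau}e^{\tau P}$ preserves positivity as well. It follows that $f_0\ge0$, and that
$$(b-P)\bar f\ge k\quad\Longrightarrow\quad \bar f\ge f_0 . \tag{2.4}$$

Moreover, no component of $f_0$ vanishes identically on $(r,1)$. A convolution at $x$ involves only arguments $\ge x$. If $q_{0,i}$ vanished on $(r,1)$, its equation in (2.3) would read $-P_{qG}G_0=k_{q_i}>0$ there, which is impossible. If $G_0$ vanished there, the gluon equation would force all the quark distributions to vanish too.

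## 3 $Q\bar Q$ production in $\gamma\gamma$ collisions

### 3.1 The conventional approximation

We measure cross sections in units of $\pi\alpha^2/m^2$. The conventional NLO approximation [3] is $\sigma_{\rm NLO}=D_0+uD_1+\sigma_{\rm sr}+\sigma_{\rm dr}$. Here $D_0$ and $D_1$ are the scale-independent direct terms, and the single and double resolved terms are
$$\sigma_{\rm sr}=uX+u^2(b\ell X+Y),\qquad X=2s_1(f),\qquad Y=2s_2(f)-2L\,[s_1(Pf)+d_2(k,f)], \tag{3.1}$$
$$\sigma_{\rm dr}=u^2d_2(f,f)+u^3[d_3(f,f)+2b\ell\,d_2(f,f)-2L\,d_2(Pf,f)]. \tag{3.2}$$
The functions $s_2$ and $d_3$ are the NLO partonic cross sections at $\mu=M=m$ [11]. Equation (3.1) is the quantity studied in [1].

With $\beta=\sqrt{1-z}$ and $\mathcal L=\ln\frac{1+\beta}{1-\beta}$, the nonzero LO functions are
$$s_{1,G}=\tfrac12e_Q^2\,zF,\qquad F=(1+z-\tfrac12z^2)\mathcal L-\beta(1+z),$$
$$d_{2,q\bar q}=\tfrac1{27}z\beta(2+z),\qquad d_{2,GG}=\tfrac1{12}z\left[(1+z+\tfrac1{16}z^2)\mathcal L-\beta(\tfrac74+\tfrac{31}{16}z)\right].$$

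Three functions of $r$ will control the scale dependence:
$$X_0=2s_1(f_0)>0,\qquad Z_0=d_2(f_0,f_0)>0,\qquad Z_1=d_2(k,f_0)>0. \tag{3.3}$$
Their signs follow from Section 2. Since $k_G=0$, we have $s_1(k)=0$, and (2.3) gives
$$2s_1(Pf_0)=bX_0,\qquad d_2(Pf_0,f_0)=bZ_0-Z_1. \tag{3.4}$$

We shall also consider the *$e_Q^2$ part* of $\sigma_{\rm NLO}$. It is obtained by dropping $D_0$, $D_1$, $d_2$, $d_3$ and the part of $s_2$ in which the photon couples to the light quark. It contains the dominant photon–gluon channel and does not mix with the other charge structures.

### 3.2 Direct photon contribution of order $\alpha^2\alpha_s^2$

Differentiate (3.1) and (3.2) using (2.2). At order $u^2$, the terms free of PDF are
$$2u^2\left[s_1(k_1)+s_2(k)-L\,s_1(Pk)-L\,d_2(k,k)\right].$$
The direct term must cancel them, as emphasized in [1,6]. It must also cancel the running of $uD_1$. It therefore has the form
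$$\Delta=u^2\left[b\ell D_1+E_2L^2+E_1L+E_0\right], \tag{3.5}$$
$$E_2=E_B+E_C,\qquad E_1=-2\,[s_1(k_1)+s_2(k)].$$
Class A supplies $b\ell D_1$ and a part of $E_0$. Classes B and C supply the rest, with
$$E_B=s_1(Pk)=8\sum_ie_i^2\int_r^1\!dx\,s_{1,G}(r/x)\left[\frac4{3x}+1-x-\frac{4x^2}3+2(1+x)\ln x\right],$$
$$E_C=d_2(k,k)=18\sum_ie_i^4\int_r^1\!dx\,d_{2,q\bar q}(r/x)\left[-(1+2x)^2\ln x-2(1-x)(1+3x)\right].$$
Both are convolutions of positive functions, so $E_B>0$ and $E_C>0$. We treat $E_0$ as an arbitrary number.

### 3.3 The ridge

Consider any expression $uX+u^2(b\ell X+Y)$ in which $X>0$ and $Y$ depend only on $M$. Its optimization in $\mu$ is standard [5]. With $\rho=T(a)-Y/X$, the expression equals $X[u+u^2(T(u)-\rho)]$, and its $u$-derivative is
$$2uX\left[T(u)+\frac c{2(1+cu)}-\rho\right].$$
The bracket decreases from $\infty$ to $-\rho$. A stationary point in $\mu$ therefore exists exactly when $\rho>0$. It is then the unique maximum, located at
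$$\rho=T(u)+\frac c{2(1+cu)}. \tag{3.6}$$

We call the curve of these maxima the *ridge*. Its height $\Phi(M)$ and its slope are
$$\Phi=Xu^2h,\qquad \Phi'=Xu^2\left[\frac{X'}Xh-\rho'\right],\qquad h=\frac1u-\frac c{2(1+cu)}. \tag{3.7}$$
The stationary points in both scales are the zeros of $\Phi'$. From (3.6) and (3.7),
$$\Phi\ge\tfrac12Xu,\qquad h\le\rho+c\ln\left(1+\frac1{cu}\right). \tag{3.8}$$

## 4 Single resolved photon contribution

The mechanism is easiest to see with one-loop running and $f=f_0/v$. With $t=u/v$, equations (3.1) and (3.4) then give exactly
$$\sigma_{\rm sr}=X_0(2t-t^2)+t^2\left[2v\,s_2(f_0)-\frac{2Z_1}b\left(1-\frac va\right)\right].$$
At fixed $t$ this is linear in $v$, so the ridge is tilted and has no extremum. The term $u^2E_2L^2$ adds $t^2E_2(1-v/a)^2/b^2$, which bends it. We now return to the full equations (2.1) and (2.2).

**Theorem 1.** *For every $r$ and every PDF set there is a scale $M_*$, independent of $m$, with the following property. For all $m>\Lambda$, the ridge of $\sigma_{\rm sr}$ falls strictly wherever it exists above $M_*$. In particular, $\sigma_{\rm sr}$ has no stationary point with $M>M_*$, for any value of $\mu$.*

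*Proof.* Write $Y/X=y-bLp$, where
$$y=\frac{2s_2(f)}X,\qquad p=\frac{2[s_1(Pf)+d_2(k,f)]}{bX},$$
and put $\zeta=2Z_1/(bX_0)>0$. Lemma 1 and (3.4) give $X>0$ at small $v$, together with
$$p=1+\zeta+O(v),\qquad y=O(1),\qquad p',\,y'=O(v^2),\qquad X'/X=bv\,(1+O(v)).$$
No constant in these estimates depends on $m$.

Let $T_a=T(a)>0$. Since $bL=T(v)-T_a$, we have $\rho=pT(v)-(p-1)T_a-y$. Therefore
$$\rho=(1+\zeta)\left(\frac1v-c\xi\right)-\zeta T_a+O(1+vT_a),\qquad \rho'=b(1+\zeta)+O(v+v^2T_a).$$

For small $v$ we have $p>1$, so $\rho\le C/v$. On the ridge $T(u)\le\rho$, and hence $u\ge v/C'$. Then (3.8) gives $h\le\rho+c\xi+O(1)$. Inserting these estimates in (3.7), the terms $b(1+\zeta)$ cancel, and
$$\Phi'\le Xu^2v\left[-b\zeta\,(c\xi+T_a)+C''(1+vT_a)\right].$$
This is negative once $C''v<b\zeta$ and $b\zeta c\,\xi>C''$. Neither condition involves $m$. ∎

The coefficient $\zeta$ comes from the term $d_2(k,f)$ in (3.1), which is cancelled by $\sigma_{\rm dr}$ and not by $\Delta$. At fixed $\ell$ and $L$, and for $a\to0$, Lemma 1 gives
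$$\partial_L\sigma_{\rm sr}=-2aZ_1+O(a^2),\qquad \partial_L\Delta=O(a^2).$$
In this limit the direct terms alone cannot stabilize $\sigma_{\rm sr}$ near the physical scale. The explanation in [1] must be tested either on the $e_Q^2$ part or on the full cross section.

## 5 Do the direct photon terms restore stability?

### 5.1 The heavy quark limit

Let $\sigma$ be $\sigma_{\rm NLO}$ plus some of the classes in (3.5). Put $\theta_A=1$ if class A is included and $\theta=1$ if classes B and C are included, with the value zero otherwise. Define
$$H=X_0+3Z_0,\qquad Y_0=2s_2(f_0),\qquad Z_3=d_3(f_0,f_0),\qquad g=k_1+P_1f_0,$$
$$\lambda_w=-b\left[(1-\theta_A)D_1+cX_0+2Y_0+2cZ_0+3Z_3\right],$$
$$\lambda_L=\lambda_w+2s_1(g)+bY_0+2d_2(g,f_0)+2bZ_3+\theta E_1,$$
$$S=\lambda_L-\frac{Z_1\lambda_w}{bH},\qquad \Gamma=\theta E_2+\frac{Z_1^2}H. \tag{5.1}$$
For the $e_Q^2$ part, keep only the terms of that part, so that $H=X_0$ and $\Gamma=\theta E_B$. None of these quantities depends on $E_0$ or on the input PDF.

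**Theorem 2.** *Fix $r$ and a PDF set, and let $m/\Lambda\to\infty$. On any disc in the $(w,L)$ plane,*
$$\sigma=\sigma(0,0)+a^2\left[-b^2Hw^2-2bZ_1wL+\theta E_2L^2+\lambda_ww+\lambda_LL\right]+O(a^3), \tag{5.2}$$
*and the error estimate also holds for the first two derivatives.*

*(i) If $\Gamma=0$ and $S\neq0$, the disc contains no stationary point for small $a$.*

*(ii) If $\Gamma>0$, every sufficiently large disc contains exactly one stationary point for small $a$. It is a nondegenerate saddle, located up to $O(a)$ at*
$$L_*=-\frac S{2\Gamma},\qquad w_*=\frac{\lambda_w-2bZ_1L_*}{2b^2H}. \tag{5.3}$$
*The value there is*
$$\sigma_*=\sigma(0,0)+a^2\left[\frac{\lambda_w^2}{4b^2H}-\frac{S^2}{4\Gamma}\right]+O(a^3).$$

*Proof.* Insert $f=f_0/v+f_1+R$. By Lemma 1, the terms containing $R$ are constant up to $O(a^3)$. Every other term is $u^pv^{-q}$ times a polynomial in $\ell$ and $L$.

Collect the terms with $p=q$, and those with $p=q+1$ that carry an explicit logarithm. Apart from $D_0$, and using (3.4) and $t=u/v$, their sum is
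$$X_0\,t\,(1+ubw)+Z_0\,t^2(1+2ubw)+2uL\,t(t-1)Z_1. \tag{5.4}$$
The running of the coupling gives $t=1-bvw+v^2(b^2w^2-bcw)+O(a^3)$. The terms of order $a$ in (5.4) cancel, and its quadratic part at order $a^2$ is
$$-b^2X_0w^2-3b^2Z_0w^2-2bZ_1wL .$$
Of the remaining terms, $\theta u^2E_2L^2$ is quadratic at order $a^2$. All the others are constant at order $a$ and at most linear at order $a^2$. This establishes the quadratic part of (5.2).

The linear part is the gradient at $\ell=L=0$. Differentiating (3.1) and (3.2) there gives
$$\partial_\ell\sigma_{\rm NLO}=-ba^2\left[D_1+2ca\,s_1(f)+4a\,s_2(f)+2ca^2d_2(f,f)+3a^2d_3(f,f)\right]+O(a^3),$$
$$\partial_L\sigma_{\rm NLO}=2a^2s_1(k_1+aP_1f)+2a^2s_2(f')+2a^3d_2(k_1+aP_1f,f)+2a^3d_3(f',f).$$
Now use $af\to f_0$ and $f'\to bf_0$, and add the gradient of $\Delta$. Since $\partial_w=\partial_\ell$ and $\partial_L|_w=\partial_\ell+\partial_L|_\ell$, we obtain $\lambda_w$ and $\lambda_L$.

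Completing the square turns the bracket in (5.2) into
$$-b^2H\left(w-\frac{\lambda_w-2bZ_1L}{2b^2H}\right)^2+\frac{\lambda_w^2}{4b^2H}+SL+\Gamma L^2 .$$
Thus $S$ is the slope of the ridge at $M=m$, and $\Gamma$ measures its curvature.

In case (i), the gradient of this polynomial is bounded away from zero, which an $O(a)$ correction cannot change. In case (ii), its Hessian has determinant $-4b^2H\Gamma<0$. The gradient of $\sigma/a^2$ is then a $C^1$-small perturbation of an invertible affine map. It has exactly one zero in the disc, within $O(a)$ of (5.3). ∎

The consequences are as follows.

| Approximation | $\Gamma$ | Stationary point |
|---|---|---|
| $e_Q^2$ part, conventional | $0$ | none, if $S\ne0$ |
| $e_Q^2$ part with class B | $E_B$ | unique saddle |
| $\sigma_{\rm NLO}$, with or without class A | $Z_1^2/H$ | saddle, due only to $q\bar q$ mixing |
| $\sigma_{\rm NLO}$ with classes A, B, C | $E_B+E_C+Z_1^2/H$ | unique saddle |

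The first two rows confirm the explanation of [1] for the dominant resolved channel. At an energy where $S=0$, the ridge in the first row is flat at this order, so it still selects no scale. The third row shows that the NNLO term of [7] changes the slope of the ridge but not its curvature.

### 5.2 Size of the curvature

To compare the terms in $\Gamma$, we average each coefficient over $0<r<1$. This turns the convolutions into products of second moments. The required integrals are
$$\int_0^1zF\,dz=\frac{22}{45},\qquad\int_0^1d_{2,q\bar q}\,dz=\frac8{315},\qquad\int_0^1d_{2,GG}\,dz=\frac{173}{7560}.$$
The second moments of the kernels are
$$P_{Gq}=-P_{qq}=\tfrac{16}9,\qquad P_{q_iG}=\tfrac16,\qquad P_{GG}=-\tfrac43,\qquad k_{q_i}=e_i^2 .$$
Equation (2.3) then gives the moments $G_0=256/1965$ and $q_{0,i}=\frac{18}{107}(e_i^2+G_0/6)$. For $e_Q^2=1/9$ the averages are:

| $X_0$ | $Z_0$ | $Z_1$ | $E_B$ | $E_C$ |
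|---|---|---|---|---|
| 0.00708 | 0.00106 | 0.00379 | 0.1073 | 0.0213 |

With these values, $\Gamma=0.0014$ in the conventional approximation and $\Gamma=0.130$ with the direct terms. The direct terms thus supply 99% of the curvature, and class B alone supplies 83%. For a given slope, the conventional saddle lies about 90 times farther from $M=m$ in $\ln M^2$.

### 5.3 Finite coupling

Reference [1] advocates keeping all terms through order $u^2$, including $\Delta$ and the LO double resolved term. This approximation is
$$\sigma_2=D_0+u\mathcal X+u^2(b\ell\mathcal X+\mathcal Y),$$
$$\mathcal X=D_1+X,\qquad \mathcal Y=Y+d_2(f,f)+E_2L^2+E_1L+E_0 .$$
Section 3.3 applies to $\sigma_2-D_0$. We assume only that the lowest order QCD term $\mathcal X$ is positive.

**Theorem 3.** *Let $m>\Lambda$, $r$, the PDF set and $E_0$ be arbitrary, and suppose that*
$$E_2>bZ_1. \tag{5.5}$$
*If the ridge of $\sigma_2$ is falling at some scale $M_1$, then $\sigma_2$ has a stationary point with $M>M_1$. This point is a maximum in $\mu$ and a local minimum along the ridge.*

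*Condition (5.5) holds at all energies for the $e_Q^2$ part. For the full $b\bar b$ cross section it holds whenever $r\ge1/50$, that is, for $W\le67$ GeV when $m=4.75$ GeV.*

*Proof of the first statement.* Let $[M_1,M_2)$ be the largest interval on which $\rho>0$. We show that $\Phi$ either diverges at $M_2$ or approaches a finite limit from below.

If $M_2$ is finite, then $\rho\to0$ there. By (3.6) and (3.8), $u\to\infty$ and $\Phi\to\infty$.

Suppose that $M_2=\infty$. Put
$$\kappa=\frac{E_2}{b^2X_0},\qquad\eta=\frac{Z_0}{X_0},\qquad\gamma=1+\zeta-\kappa-\eta .$$
At fixed $m$ we have $bL=1/v-c\xi+O(1)$. Lemma 1 gives $\mathcal X=X_0/v+O(1)$ and
$$\mathcal Y=X_0\left[\frac\eta{v^2}-(1+\zeta)\frac{bL}v+\kappa(bL)^2\right]+O(1/v).$$
It follows that
$$\rho=\frac\gamma v+(2\kappa-1-\zeta)\,c\xi+O(1).$$
Since $\rho$ stays positive, $\gamma\ge0$.

If $\gamma=0$, then $\rho=O(\xi)$, so $u\ge C/\xi$, and $\Phi\to\infty$ by (3.8).

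If $\gamma>0$, equation (3.6) gives $1/u=\gamma/v+(2\kappa-\zeta)c\xi+O(1)$. Hence
$$\Phi=\frac{X_0}{\gamma+(2\kappa-\zeta)\,c\,v\ln(1/v)+O(v)}. \tag{5.6}$$
Condition (5.5) is the same as $2\kappa>\zeta$, so $\Phi$ approaches $X_0/\gamma$ from below. The mass, the input PDF and $E_0$ enter only the $O(v)$ term, which the two-loop logarithm dominates.

In every case the infimum of $\Phi$ on $[M_1,M_2)$ is smaller than its limit at $M_2$. It is also smaller than $\Phi(M_1)$, because the ridge is falling there. The infimum is therefore attained at an interior point, where $\Phi'=0$. ∎

The hypothesis of a falling ridge holds automatically if $\rho$ changes sign from negative to positive as $M$ increases, because $\Phi$ diverges at that point. Such a sign change was found for $\sigma_{\rm sr}$ near $M=4.2$ GeV in [1].

### 5.4 $b\bar b$ production at LEP2

It remains to prove (5.5). For the $e_Q^2$ part it reads $E_B>0$, which we already know. For the full cross section we bound $f_0$ by applying (2.4) to
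$$\bar f_{q_i}=\bar f_{\bar q_i}=\frac{3e_i^2}{2bx}+\frac3{856x^2},\qquad \bar f_G=\frac1{8x^2}.$$

Three elementary estimates on $0<x<1$ are needed.

**(a)** For each kernel, $P_{ij}\otimes x^{-2}\le P_{ij}(N{=}2)\,x^{-2}$. Indeed, the convolution omits only the non-negative contribution from $z<x$.

**(b)** $(b-P_{qq})\otimes x^{-1}\ge2b$. The left side equals $J(x)/x$, where
$$J(x)=b+\tfrac43\int_0^x\frac{1+z^2}{1-z}\,dz .$$
The function $J$ is convex. At $x=\frac34$ its slope is $2b$, and its value $b+\frac43(2\ln4-\frac{33}{32})>6.48$ exceeds $2bx=6.25$. Hence $J\ge2bx$ everywhere.

**(c)** $P_{Gq}\otimes x^{-1}\le\frac34x^{-2}$. Use $1+(1-z)^2\le2-z$ and $\ln(1/x)\le(1-x)/\sqrt x$. With $\omega=\sqrt x\,(1-\sqrt x)\le\frac14$, they give
$$x\int_x^1P_{Gq}\,dz\le\tfrac43(1-x)(2\sqrt x-x)=\tfrac43\,\omega(2+\omega)\le\tfrac34 .$$

By (a) and (b), the quark components of $(b-P)\bar f$ are at least
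$$3e_i^2+\left(\frac{107}{18}\cdot\frac3{856}-\frac1{48}\right)\frac1{x^2}=3e_i^2\ge k_{q_i}.$$
The sum of all the quark and antiquark components of $\bar f$ is $\frac4{5x}+\frac3{107x^2}$. By (a) and (c), the gluon component of $(b-P)\bar f$ is at least
$$\left(\frac{11}{16}-\frac35-\frac{16}9\cdot\frac3{107}\right)\frac1{x^2}>0 .$$
Thus $f_0\le\bar f$.

Let $\hat q=\sum_ie_i^2q_{0,i}/\sum_ie_i^2$. Since $3\sum_ie_i^4/\sum_ie_i^2=17/15$, we obtain
$$bx\,\hat q(x)\le\frac{17}{30}+\frac{25}{1712\,x}.$$
The right side is convex. It lies below $\frac43(1-x)$ at $x=\frac1{50}$ and at $x=\frac12$, and hence between these points. For $x\ge\frac12$ it lies below $\frac23$. Both $\frac43(1-x)$ and $\frac23$ are at most $\frac23[1+(1-x)^2]=\frac12xP_{Gq}$. Therefore
$$b\,\hat q(x)\le\tfrac12P_{Gq}(x)\qquad\text{for }x\ge\tfrac1{50}. \tag{5.7}$$

Next, $\mathcal L\ge2\beta$ implies $F\ge\beta(1+z-z^2)\ge\beta$. For $e_Q^2=1/9$ this gives $d_{2,q\bar q}\le2s_{1,G}$.

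Finally, write the two quantities to be compared as
$$bZ_1=6\sum_ie_i^2\int_r^1\!dx\,d_{2,q\bar q}(r/x)\,(\chi\otimes b\hat q)(x),$$
$$E_B=6\sum_ie_i^2\int_r^1\!dx\,s_{1,G}(r/x)\,(\chi\otimes P_{Gq})(x).$$
Only arguments $\ge r$ of $\hat q$ occur. For $r\ge1/50$, equation (5.7) gives $bZ_1\le E_B<E_2$. This completes the proof of Theorem 3. ∎

The range $W\le67$ GeV contains the interval $30\lesssim W\lesssim65$ GeV, which [1] identified as decisive for the single resolved contribution at LEP2.

## 6 Summary and Conclusions

The instability observed in [1] is structural. At large factorization scales it occurs for every energy and every set of photon PDF, and it has two sources. The single resolved term contains a logarithm that only the double resolved term cancels. Once this logarithm is removed, the $1/\alpha_s$ growth of the PDF leaves a ridge that is tilted but has no curvature.

The light quark direct terms supply that curvature through the positive coefficients $E_B$ and $E_C$. In the heavy quark limit they produce the unique saddle point (5.3), whose position follows from known LO and NLO functions. At the physical coupling they force any falling ridge of the $O(\alpha_s^2)$ approximation to turn around, throughout the relevant LEP2 range. Neither conclusion requires the constant $E_0$.

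The results have three limitations. Theorem 2 is asymptotic in $\alpha_s(m)$, and we have not estimated its corrections at $m=m_b$. Theorems 1 and 3 hold at finite coupling, but they give no numerical value for $M_*$ or for the position of the stationary point. Finally, the value of the cross section at the saddle still depends at order $\alpha_s^2$ on $E_0$ and on the NNLO resolved terms, which we have not computed.
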